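\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{qu}[thm]{Question}

\newcommand{\cof}{\operatorname{cof}}
\newcommand{\Ord}{\mathrm{Ord}}

\title[Reachability at every tape length]{Reachability at every tape length for infinite time Turing machines with $\Sigma_n$-limit rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carl, Rin and Schlicht proved that a number of conditions on the tape length $\alpha$ of an infinite time Turing machine, among them the existence of an unreachable cell, are first satisfied at the same ordinal $\delta$. They asked which of these conditions are equivalent for all ordinals.

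We show, without any closure assumption on $\alpha$, that there are exactly three equivalence classes. The class of unreachability also contains the following conditions:
\begin{itemize}
\item A machine with a shorter tape writes the halting set for tape length $\alpha$.
\item The supremum $\lambda_\alpha$ of the writable ordinals is not admissible.
\end{itemize}
We describe the other two classes by finding the exact range of parameters needed to reach all cells, or unboundedly many. We also answer their questions on monotonicity in the negative. For each $n\geq 3$, all results hold as well for machines with a $\Sigma_n$-limit rule, which are a variant for long tapes of the hypermachines of Friedman and Welch.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

An infinite time Turing machine \cite{HL} executes an ordinary program along the ordinals and takes inferior limits at limit times. Rin \cite{Rin} studied the version $T_\alpha$ with tapes of length $\alpha$ and no ordinal parameters. Such a machine may have cells that are not \emph{reachable}: no program halts on them when started on empty input. Let $\delta$ be the least $\alpha$ for which this happens. Let $\lambda_\alpha$, $\zeta_\alpha$ and $\Sigma_\alpha$ be the suprema of the writable, eventually writable and accidentally writable ordinals, and write $\hat\lambda_\alpha$ and $\hat\zeta_\alpha$ for the first two when parameters are allowed.

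Carl, Rin and Schlicht \cite[Theorem 1.1]{CRS} gave a list of conditions on multiplicatively closed ordinals $\alpha$, each of which is first satisfied at $\delta$. It consists of \ref{m:reach}--\ref{m:zeta} below, and of the statements that $\alpha$ is uncountable, a cardinal, or regular in $L_\gamma$, where $\gamma$ is one of the five ordinals above. In \cite[Section 4]{CRS} they ask which of these conditions are equivalent for all ordinals, whether $\lambda_\alpha$, $\zeta_\alpha$ and the supremum $\theta_\alpha$ of the reachable cells are monotone in $\alpha$, and whether there are similar results for $\Sigma_n$-limit rules as in \cite{FW11}.

Two partial answers to the first question are known. Conditions \ref{m:lambda}, \ref{m:zeta} and \ref{m:unc} are equivalent for multiplicatively closed $\alpha$ by \cite[Section 3.4]{CRS}, where part of the proof is credited to Welch. Moreover, Welch \cite[Section 3]{Wel20} proved for primitive recursively closed $\alpha$ that all cells are reachable if and only if $\alpha$ is countable in $L_{\Sigma_\alpha}$.

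We give the complete classification. It applies to all infinite tape lengths and to a sequence of machine models $T^n_\alpha$, $n\geq2$. Here $T^2_\alpha$ is the usual model, and $T^n_\alpha$ for $n\geq 3$ has the $\Sigma_n$-limit rule of Definition \ref{def:rule}. \emph{From now on $n\geq 2$ is arbitrary, we write $T_\alpha$ for $T^n_\alpha$, and all the ordinals above refer to this model.} The \emph{halting set} of $T_\alpha$ is the set of indices of programs that halt on empty input.

\begin{thm}\label{thm:main}
For every infinite ordinal $\alpha$, the following conditions are equivalent:
\begin{enumerate}[label={\upshape(\alph*)}]
\item\label{m:reach} Some cell is not $T_\alpha$-reachable (not $T_\alpha$-eventually reachable).
\item\label{m:gap} The $T_\alpha$-writable ($T_\alpha$-eventually writable) ordinals do not form an interval.
\item\label{m:strength} There are $\omega\leq\mu\leq\nu<\alpha$ and a subset of $\mu$ that $T_\nu$ can write and $T_\alpha$ cannot.
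\item\label{m:lambda} $\lambda_\alpha<\hat\lambda_\alpha$.
\item\label{m:zeta} $\zeta_\alpha<\hat\zeta_\alpha$.
\item\label{m:unc} $\alpha$ is uncountable in $L_\gamma$ for some (for every) $\gamma$ with $\lambda_\alpha\leq\gamma\leq\Sigma_\alpha$.
\item\label{m:halt} The halting set of $T_\alpha$ is $T_\nu$-writable for some (multiplicatively closed) $\nu<\alpha$.
\item\label{m:adm} $\lambda_\alpha$ is not admissible.
\item\label{m:adm2} $L_{\zeta_\alpha}$ does not satisfy $\Sigma_2$-collection.
\end{enumerate}
\end{thm}

\noindent
Conditions \ref{m:adm} and \ref{m:adm2} answer a further question, recorded in a footnote to \cite[Section 2]{CRS}. The remaining conditions on the list of \cite{CRS} form two other classes. The next theorem separates them and gives their computational meaning.

\begin{thm}\label{thm:param}
Suppose that $\omega\leq\rho\leq\alpha$ and $\lambda_\alpha\leq\gamma\leq\Sigma_\alpha$.
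\begin{enumerate}[label={\upshape(\arabic*)}]
\item All cells are (eventually) reachable with parameters below $\rho$ if and only if $L_\gamma\models|\alpha|\leq\rho$.
\item For limit $\alpha$, unboundedly many cells are (eventually) reachable with parameters below $\rho$ if and only if $L_\gamma\models\cof(\alpha)\leq\rho$.
\end{enumerate}
Moreover, among the countable multiplicatively closed ordinals there are arbitrarily large $\alpha$ that are uncountable but not cardinals in $L_{\lambda_\alpha}$, and arbitrarily large $\alpha$ that are singular cardinals in $L_{\lambda_\alpha}$.
\end{thm}

\noindent
The questions on monotonicity have negative answers, and the first failure can be located exactly. All exponentiation in this paper is ordinal exponentiation.

\begin{thm}\label{thm:mono}\hfill
\begin{enumerate}[label={\upshape(\arabic*)}]
\item Each of the functions $\alpha\mapsto\lambda_\alpha$ and $\alpha\mapsto\zeta_\alpha$ is nondecreasing on $[\omega,\delta\cdot2)$, but not on $[\omega,\delta\cdot 2]$, nor on any final segment of the ordinals. The same holds for their restrictions to multiplicatively closed ordinals, with $\delta^\delta$ in place of $\delta\cdot 2$.
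\item Let $\alpha$ be multiplicatively closed. Then $\theta_\beta>\theta_\alpha$ for some multiplicatively closed $\beta<\alpha$ if and only if $L_{\lambda_\alpha}\models\cof(\alpha)>\omega$.
\end{enumerate}
\end{thm}

Our rule for $n\geq3$ uses the idea of Friedman and Welch \cite{FW11} of taking inferior limits along a set of times selected by the computation. For $\alpha=\omega$, our machines loop at their ordinal $\zeta(n)$. However, their rule is formulated for tapes of length $\omega$ and selects the times differently, and we make no claim about its literal transcription to long tapes. The three theorems hold for any limit rule that satisfies Theorem \ref{thm:hull}.

Section \ref{sec:setting} defines the machines. In Section \ref{sec:hulls} we identify the writable and eventually writable sets with Skolem hulls. Most of the work there goes into the rules with $n\geq3$. Section \ref{sec:class} derives the three theorems from this identification.

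\subsection{The setting}\label{sec:setting}

Let $\alpha$ be any infinite ordinal. An \emph{ordinary program} is a Turing program with finitely many binary tapes, including an input and an output tape. Each tape has length $\alpha$ and its own head. A head that is moved left from a limit position, or beyond the end of its tape, returns to $0$. At a limit time, the cell contents, the head positions and the (numbered) state are the inferior limits of their earlier values, and a head whose inferior limit is $\alpha$ returns to $0$. This defines $T^2_\alpha$. We write $m=n-2$ throughout.

\begin{defi}\label{def:rule}
For $n\geq3$, a $T^n_\alpha$-program has a distinguished state and three further tapes, the \emph{name}, \emph{reference} and \emph{rule tapes}. A time is \emph{marked} if the machine is then in the distinguished state. The \emph{name} of a marked time is the content of the name tape at that time. If the reference tape is nonempty at a marked time $t$, then $t$ \emph{refers to} the latest marked time $s<t$ whose name is the current content of the reference tape. If there is no latest such time, the machine halts.

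For a limit time $t$, let $E_0(t)$ be the set of marked times below $t$ and
\[E_{k+1}(t)=\{s\in E_0(t)\mid \text{no element of $E_k(t)$ refers to $s$}\}.\]
If $E_0(t)$ is unbounded in $t$, then a cell of the rule tape holds $0$ at time $t$ if and only if the times in $E_m(t)$ at which it holds $0$ are unbounded in $t$. In all other respects the machine behaves like $T^2_\alpha$.
\end{defi}

A run \emph{with parameters below $\rho$} starts with a finite subset of $\rho$ on the input tape. Taking $\rho=\omega$ amounts to having no parameters, and this is the default. A subset of $\alpha$ is \emph{writable} if it is the output of a halting run, \emph{eventually writable} if it is the content of the output tape from some time on, and \emph{accidentally writable} if it is the content at some time. A cell is \emph{reachable} or \emph{eventually reachable} if it is the final or eventual position of the output head. As in \cite{CRS}, writing $x$ \emph{as a subset of} $\xi<\alpha$ means halting with output $x$ and the output head on $\xi$. Condition \ref{m:strength} may be read with or without this requirement.

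We call an ordinal \emph{closed} if it is infinite and multiplicatively closed. Let $\alpha^*$ be the largest closed ordinal $\leq\alpha$. The least closed ordinal above $\alpha$ is $\alpha^\omega=(\alpha^*)^\omega$. A \emph{code} for a set $x$ is a subset of $\alpha^*$ that describes, by G\"odel pairing, a well-founded extensional relation on a subset of $\alpha^*$ whose transitive collapse sends $0$ to $x$.\footnote{In \cite{CRS}, $\alpha=\alpha^*$ and the domain is all of $\alpha$. This makes no difference, since the hulls in Theorem \ref{thm:hull} contain codes of both kinds for their elements.} The three notions of writability apply to ordinals through their codes.

We use the standard subroutines of $T^2_{\alpha^*}$ (see \cite{HL,Car19,CRS}). These test well-foundedness, count through well-orders, form their sums and products, evaluate formulas in coded structures, and turn a code for $\gamma$ into one for $L_\gamma$.

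These subroutines are available for arbitrary $\alpha$, together with a code for $\alpha$. Indeed, the machine notices that a head has left the tape, because it returns to cell $0$. With other tapes as counters, it can move a head by $\mu\cdot\nu$ steps for given cells $\mu,\nu$. So it can decide which $\beta\leq\alpha$ are closed, find $\alpha^*$, and simulate $T^2_{\alpha^*}$. Next it writes a well-order of type $(\alpha^*)^\omega>\alpha$ and counts through it while moving a head to the right, until that head leaves the tape. This yields a code for $\alpha$. In the same way, it can match the cells with the ordinals of a coded structure.

We write $\prec_k$ for $\prec_{\Sigma_k}$ and use the following standard facts (see \cite{Bar,Dev} and \cite[Chapter 13]{Jec}).
\begin{enumerate}[label={\upshape(L\arabic*)}]
\item\label{L1} The levels $L_\gamma$ with $\gamma>\omega$ a limit are exactly the transitive models of a single sentence. They satisfy condensation and have parameter-free $\Sigma_1$-Skolem functions. Uniformly over these levels, $<_L$ is $\Delta_1$ and, for $k\geq 1$, satisfaction of $\Sigma_k$-formulas is $\Sigma_k$. Hence ``$v\prec_k V$'' is $\Pi_k$.
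\item\label{L2} If $\gamma$ is closed, then every set has size at most $\gamma$ in $L_{\gamma^\omega}$.
\item\label{L3} If $\beta<\gamma$ and $L_\beta\prec_1L_\gamma$, then $\beta$ is admissible.
\end{enumerate}
We also use that if $L_\gamma\prec_kL_\mu$, then $\Sigma_{k+1}$-statements persist upwards from $L_\gamma$ to $L_\mu$ and $\Pi_{k+1}$-statements persist downwards.

\section{Writable sets and Skolem hulls}\label{sec:hulls}

Fix an infinite ordinal $\alpha$. In this section we define $\Sigma_\alpha$ set-theoretically. Theorem \ref{thm:hull} will show that this agrees with the introduction.

\begin{defi}\label{def:pair}
Let $\Sigma_\alpha$ be least such that $L_{\eta_\alpha}\prec_nL_{\Sigma_\alpha}$ for some $\eta_\alpha$ with $\alpha<\eta_\alpha<\Sigma_\alpha$. Let $M_\alpha=L_{\Sigma_\alpha}$.
\end{defi}

\noindent
We often omit the index $\alpha$. The ordinal $\eta$ is unique by the minimality of $\Sigma$, and it is admissible by \ref{L3}. By $\Sigma_1$-elementarity $\eta$ is a limit of admissible ordinals, and by $\Sigma_2$-elementarity so is $\Sigma$. The definition immediately gives
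\begin{equation}\label{eq:pairs}
\Sigma_\alpha\leq\Sigma_\beta\ \text{ if }\alpha\leq\beta,\qquad (\eta_\beta,\Sigma_\beta)=(\eta_\alpha,\Sigma_\alpha)\ \text{ if }\alpha\leq\beta<\eta_\alpha.
\end{equation}

\subsection{Loops}

We begin with the upper bound. For $n=2$ and closed $\alpha$, compare \cite[Section 2]{CRS}.

\begin{lem}\label{lem:loop}
A run with parameters below $\alpha$ either halts before time $\eta$, or never halts and repeats its configurations on $[\eta,\Sigma)$ forever. In the second case, the output is eventually constant if and only if it is constant on a final segment of $\Sigma$, and the two values then agree. The same holds for the position of the output head.
\end{lem}

\begin{proof}
Since $\eta$ and $\Sigma$ are limits of admissibles, the run has the same $\Delta_1$-definition over $L_\eta$ and over $M$. Halting is a $\Sigma_1$-statement, so we can assume that the run does not halt before $\Sigma$. For $k\geq1$, the sets $E_k(\eta)$ and $E_k(\Sigma)$ have the same $\Pi_k$-definition over $L_\eta$ and $M$, respectively. Thus it is $\Sigma_n$ to say that a given cell holds $1$ in the limit, or that the state or a head position eventually exceeds a given ordinal. So the configurations at $\eta$ and $\Sigma$ agree. Elementarity has three further consequences.
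\begin{enumerate}[label={\upshape(\roman*)}]
\item Let $c$ be the state, a head position, or the content of a cell that obeys the ordinary rule at $\eta$. If $c>\xi$ on a final segment of $\eta$, then $c>\xi$ on $[\eta,\Sigma)$. Hence no head is reset at time $\eta$, and the value of $c$ at $\eta$ is its minimum on $[\eta,\Sigma)$.
\item If $[\eta,\Sigma)$ contains no marked time, then the marked times below $\eta$ are bounded, so (i) applies to the rule tape. Otherwise they are unbounded in $\eta$ and in $\Sigma$. In this case, a cell of the rule tape holds $0$ at $\eta$ if and only if it holds $0$ at some time in $E_m(\Sigma)\setminus\eta$. The forward implication holds because the cell also holds $0$ at $\Sigma$. For the converse, reflect for each $s<\eta$ the $\Sigma_{m+1}$-statement that the cell holds $0$ at some time in $E_m$ above $s$.
\item If a time in $[\eta,\Sigma)$ refers to $s<\eta$, then no marked time in $(s,\eta)$ has the same name as $s$. Hence no marked time in $(s,\Sigma)$ does.
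\end{enumerate}

Divide the times from $\eta$ onwards into consecutive \emph{blocks} of length $\Sigma$, the first being $[\eta,\Sigma)$. We show by induction on $t$ that the configuration at $t$ equals the one at the corresponding time $t'$ of the first block. Note what this implies about references. If $t'$ refers to some $s\geq\eta$, then $t$ refers to the copy of $s$ in its own block. If $t'$ refers to some $s<\eta$, then so does $t$, by (iii). Thus the machine does not halt, and no time refers into an earlier block. Consequently, for each $k$, the part of $E_k(t)$ in a block is determined by the part of that block below $t$.

The successor step is clear. Suppose that $t$ is a limit time inside a block or at the end of a block. Then a final segment of the run below $t$, together with the sets $E_k(t)$, is a copy of a final segment below the corresponding time in $(\eta,\Sigma]$. So the configurations agree. If $t$ is a limit of blocks, then its configuration is the one at $\eta$, by (i) and (ii). This completes the induction.

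An eventually constant output is therefore constant on $[\eta,\Sigma)$. Conversely, an output that is constant on a final segment of $\Sigma$ is constant on some $[s,\eta)$ with $s<\eta$, by $\Sigma_2$-elementarity. Then it is constant on $[s,\Sigma)$, and hence forever. The argument for the head is the same.
\end{proof}

\subsection{Definability in $L$-levels}

For closed $\mu$ and $\alpha\leq\beta<\mu$, let $D^\mu_k(\beta)$ be the set of elements of $L_\mu$ that are $\Sigma_k$-definable in $L_\mu$ from $\beta$ and ordinals $\leq\alpha$. The next lemma is a version for arbitrary $\alpha$ of a consequence of Friedman's parameter-free uniformisation theorem for locally countable levels \cite{Fri}. We give a direct proof.

\begin{lem}\label{lem:definable}
Suppose that $\mu$ is closed, $\alpha\leq\beta<\mu$, and every set has size at most $\alpha$ in $L_\mu$. Then for each $k\geq1$, $D^\mu_k(\beta)=L_\gamma$ for the least $\gamma\in(\beta,\mu]$ with $L_\gamma\prec_kL_\mu$.
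\end{lem}

\begin{proof}
It suffices to show $D^\mu_k(\beta)\prec_kL_\mu$. For then this set contains a map from $\alpha$ onto each of its nonempty elements, so it is transitive and hence a level of $L$. It is clearly contained in every $L_\gamma\prec_kL_\mu$ with $\gamma>\beta$.

The case $k=1$ follows from \ref{L1}. Assume the lemma for $k$ and all $\beta$, and let $D=D^\mu_{k+1}(\beta)$. Note that $D$ is closed under $\Sigma_{k+1}$-definitions. By the Tarski--Vaught test, it suffices to show that $D$ contains the $<_L$-least solution $x$ of any satisfiable $\Pi_k$-formula $\varphi(v)$ with parameters in $D$. Choose $\beta'\geq\beta$ in $D$ such that these parameters are in $L_{\beta'}$, and let
\[S=\{\sigma\in(\beta',\mu)\mid L_\sigma\prec_kL_\mu\}.\]
This set is $\Pi_k$-definable from $\beta'$. If $S$ is empty, then $L_\mu=D^\mu_k(\beta')\subseteq D$. If $x\in L_\sigma$ for some $\sigma\in S$, then $x$ is defined by the $\Sigma_{k+1}$-formula ``for some $\sigma\in S$, $v$ is the least solution of $\varphi$ in $L_\sigma$''.

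Otherwise $S$ is nonempty and bounded. It then has a largest element $\sigma$, and $x\notin L_\sigma$. Since $L_\mu=D^\mu_k(\sigma)$, some $\Sigma_k$-formula $\psi(v,\sigma)$ with further parameters $\leq\alpha$ defines $x$. Consider the following $\Sigma_{k+1}$-property of $\tau$:
\[\tau\in S,\quad \psi(v,\tau)\text{ has at most one solution},\quad\text{and}\quad\exists v\,(\psi(v,\tau)\wedge\varphi(v)).\]
It holds for $\sigma$. If it held for some $\tau<\sigma$, then the solution of $\psi(v,\tau)$ would be a solution of $\varphi$ lying in $L_\sigma$, contrary to the choice of $x$. So the property defines $\sigma$. Hence $\sigma\in D$ and $x\in D$.
\end{proof}

\begin{lem}\label{lem:size}
If $\mu\in(\alpha,\Sigma]$ is closed, then every set has size at most $\alpha^*$ in $L_\mu$, and thus has a code in $L_\mu$. If moreover $\mu<\Sigma$, then $L_\mu=D^\mu_n(\alpha)$.
\end{lem}

\begin{proof}
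The second claim follows from the first by Lemma \ref{lem:definable} and the minimality of $\Sigma$. We prove the first by induction. It holds for $\mu=(\alpha^*)^\omega$ by \ref{L2}, and it is preserved at limits. If it holds for $\mu<\Sigma$, then the second claim gives a map from $\alpha^*$ onto $\mu$ that is definable over $L_\mu$. So it holds for $\mu^\omega$ by \ref{L2}.
\end{proof}

Call $\mu\in(\alpha,\Sigma)$ a \emph{limit stage} if it is a limit of closed ordinals. For such $\mu$, let $Q_\mu$ be the set of $\Pi_m$-formulas $\varphi(v)$ with parameters $\leq\alpha$ whose set of solutions in $L_\mu$ is not contained in any $L_\gamma$ with $\gamma<\mu$. Here $\Pi_0$ means $\Delta_0$. The limit rule will deliver $Q_\mu$, and the next two lemmas recover $\mu$ from it.

For a $\Pi_m$-formula $\pi(v)$ and arbitrary formulas $d(w)$ and $\chi(w)$, all with parameters $\leq\alpha$, let $\chi^{\pi,d}(v)$ be the $\Pi_m$-formula
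\[\pi(v)\ \wedge\ (v,\in)\models\neg\exists w\,(d(w)\wedge\chi(w)).\]

\begin{lem}\label{lem:recover}
For every limit stage $\mu$, there are $j\geq1$, $\sigma\in[\alpha,\mu)$ and $\pi,d$ as above such that $L_\mu=D^\mu_j(\sigma)$ and, for all $\Sigma_j$-formulas $\chi$ with parameters $\leq\alpha$,
\[L_\mu\models\chi(\sigma)\iff\chi^{\pi,d}\notin Q_\mu.\]
\end{lem}

\begin{proof}
Let $S_k$ be the set of limit ordinals $\gamma\in(\alpha,\mu)$ with $L_\gamma\prec_kL_\mu$. By \ref{L1}, $\{L_\gamma\mid\gamma\in S_k\}$ is $\Pi_k$-definable from $\alpha$, also for $k=0$. It suffices to find $j$ and $\sigma$ with $L_\mu=D^\mu_j(\sigma)$ and an unbounded set $A\subseteq\mu$ such that:
\begin{enumerate}[label={\upshape(\roman*)}]
\item $\{L_\gamma\mid\gamma\in A\}$ is defined by a $\Pi_m$-formula $\pi$ with parameters $\leq\alpha$.
\item A single formula $d$ with parameters $\leq\alpha$ defines $\sigma$ in $L_\gamma$ for all large $\gamma\in A$.
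\item A $\Sigma_j$-statement holds in $L_\mu$ if and only if it holds in $L_\gamma$ for all large $\gamma\in A$.
\end{enumerate}

If $S_{m+1}$ is unbounded, take $j=n$, $\sigma=\alpha$ and $A=S_m$, and use Lemma \ref{lem:size}. For (iii), a true $\Sigma_n$-statement holds in $L_\gamma$ whenever $\gamma\in S_m$ and $L_\gamma$ contains the parameters and a witness. Conversely, $\Sigma_n$-statements persist upwards from $L_\gamma$ for $\gamma\in S_{m+1}$.

Otherwise let $k\leq m$ be least such that $S_{k+1}$ is bounded. Put $j=k+1$ and $\sigma=\max(S_j\cup\{\alpha\})$. Then $L_\mu=D^\mu_j(\sigma)$ by Lemma \ref{lem:definable}, and (iii) holds for every unbounded $A\subseteq S_k$. If $\sigma=\alpha$, take $A=S_k$. So assume that $\sigma\in S_j$. Then $L_\sigma\prec_jL_\gamma$ for all $\gamma\in S_k$ above $\sigma$. For each $\beta<\mu$, fix a $\Sigma_j$-definition of $\beta$ from $\sigma$ and ordinals $\leq\alpha$, and let $\varepsilon_\beta$ be the true $\Sigma_j$-statement that this definition has a solution. If $\tau\in S_k$, $\tau>\sigma$ and $L_\tau\models\varepsilon_\beta$, then $\tau>\beta$ by upward persistence.

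\emph{Case 1: $k<m$.} Let $A$ consist of those $\gamma\in S_k$ such that every $\tau\in(\alpha,\gamma)$ with $L_\tau\prec_jL_\gamma$ is in $S_j$. This is a $\Pi_j$-condition and $j\leq m$, so (i) holds. For $\gamma\in A$ above $\sigma$, the ordinal $\sigma$ is the largest $\tau<\gamma$ with $L_\tau\prec_jL_\gamma$. This gives (ii).

To see that $A$ is unbounded, take $\beta<\mu$ and the least $\gamma\in S_k$ above $\sigma$ with $L_\gamma\models\varepsilon_\beta$. Then $\gamma>\beta$. If $\tau\in(\alpha,\gamma)$ and $L_\tau\prec_jL_\gamma$, then $\tau\in S_k$, so $\tau\leq\sigma$ by the minimality of $\gamma$. Hence $L_\tau\prec_jL_\sigma\prec_jL_\mu$. Thus $\gamma\in A$.

\emph{Case 2: $k=m$.} Let $A=S_m$. Only (ii) needs proof. By Lemma \ref{lem:size}, $\sigma$ has a $\Sigma_n$-definition in $L_\mu$ from ordinals $\leq\alpha$. Let $\vartheta$ state that this definition has a solution. Since $L_\sigma\prec_{n-1}L_\mu$ and $\sigma\notin L_\sigma$, we have $L_\sigma\models\neg\vartheta$. On the other hand, there is $\beta<\mu$ such that $L_\tau\models\vartheta$ for all $\tau\in S_m$ above $\beta$.

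For all large $\gamma\in A$ we have $L_\gamma\models\varepsilon_\beta$. For such $\gamma$, suppose that $\tau\in(\sigma,\gamma)$ and $L_\tau\prec_jL_\gamma$. Then $\tau\in S_m$ and $L_\tau\models\varepsilon_\beta$, so $\tau>\beta$ and $L_\tau\models\vartheta$. Thus $\sigma$ is the largest $\tau\in(\alpha,\gamma)$ with $L_\tau\prec_jL_\gamma$ and $L_\tau\models\neg\vartheta$.
\end{proof}

Using a writable code for $\alpha$, we assign distinct cells $i(\varphi)<\alpha^*$ to the formulas $\varphi$ with parameters $\leq\alpha$ in a computable way. Thus $Q_\mu$ can be stored on a tape.

\begin{lem}\label{lem:decode}
There is an ordinary program that, for every limit stage $\mu$, computes a code for $L_\mu$ from $Q_\mu$.
\end{lem}

\begin{proof}
We first show that $Q_\mu\notin L_\mu$. Take $j,\sigma,\pi,d$ from Lemma \ref{lem:recover}. If $Q_\mu\in L_\mu$, then $L_\mu$ also contains the set $X$ of $\Sigma_j$-formulas $\chi(w)$ with parameters $\leq\alpha$ that hold for $\sigma$. So $X$ is a $\Sigma_j$-definable element, with parameters $\sigma$ and some $\vec\xi\leq\alpha$. Enumerate the $\Sigma_j$-formulas as $\chi_e$, $e\in\omega$. The condition $\chi_e(e,\vec\xi,w)\notin X$ on $e$ is then equivalent to $L_\mu\models\chi_{e_0}(e,\vec\xi,\sigma)$ for some $e_0$. This is contradictory for $e=e_0$. Since $Q_\nu\in L_\mu$ for limit stages $\nu<\mu$, it follows that $Q_\nu\neq Q_\mu$ for all such $\nu$.

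The program runs through all triples $(j,\pi,d)$. For each triple, it regards a $\Sigma_j$-formula $\chi(w)$ as true if $\chi^{\pi,d}\notin Q_\mu$. It selects the $\Sigma_j$-formulas $a(u,w)$ for which ``some ordinal $u$ satisfies $a$'' is regarded as true and ``two different $u$ satisfy $a$'' is not. It puts $a$ before $b$ if
\[\exists u\,\exists u'\,(a(u,w)\wedge b(u',w)\wedge u\in u')\]
is regarded as true. For the triple from Lemma \ref{lem:recover}, this is a prewellorder of length $\mu$.

The program discards the relations that are not prewellorders and adds up the lengths of the others. This gives a code for some $\beta\geq\mu$. It then builds $L_{\beta+1}$ and finds $\mu$ as the least limit $\nu\in(\alpha,\beta]$ of closed ordinals with $Q_\nu=Q_\mu$.
\end{proof}

\subsection{Writable sets}

The next program plays the role of the theory machine of Friedman and Welch \cite{FW07,FW11}.

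\begin{prop}\label{prop:enum}
There is a program without parameters that passes through stages indexed by the closed ordinals $\mu\in(\alpha,\Sigma)$ and produces a code for $L_\mu$ at stage $\mu$. At each stage, it can pass this code to an ordinary subroutine working on separate tapes. If all these calls return, then the stages take up exactly the times below $\Sigma$.
\end{prop}

\begin{proof}
Write each $\Pi_m$-formula $\varphi(v_0)$ with parameters $\leq\alpha$ in the form
\[\forall v_1\neg\,\forall v_2\neg\cdots\forall v_m\neg\,\psi(v_0,\dots,v_m),\]
where $\psi$ is $\Delta_0$. A \emph{node} is a tuple $(\varphi,a_0,\dots,a_l)$ with $l\leq m$, where for $l=m$ we require that $\psi(a_0,\dots,a_m)$ holds. It is a \emph{root} if $l=0$. Otherwise its \emph{parent} is obtained by deleting $a_l$. The \emph{name} of a node is its $<_L$-least code. Names are nonempty and distinct nodes have distinct names. By Lemma \ref{lem:size}, the names of the nodes in $L_\mu$ can be computed from any code for $L_\mu$.

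To \emph{announce} a node, the program does the following. It writes the node's name on the name tape. It writes the parent's name on the reference tape, or clears that tape if the node is a root. It fills the rule tape with $1$s and, for a root $(\varphi,a_0)$, puts $0$ in cell $i(\varphi)$. It then enters the distinguished state for one step. No other times are marked. For $n=2$, all nodes are roots, the rule tape is an ordinary tape, and names and marks are omitted.

The first stage begins by computing a code for $L_{\alpha^\omega}$ and announcing all nodes in this level. Once the code for $L_\mu$ is available at stage $\mu$, the program calls the subroutine, computes a code for $L_{\mu^\omega}$, and announces all nodes in $L_{\mu^\omega}\setminus L_\mu$. Shorter nodes are always announced first. Thus each node is announced once, after its parent, and the times referring to its announcement are the announcements of its children.

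Let $\mu$ be a limit stage and $t$ the time at which all earlier stages are complete. The program recognizes such times by the usual flags. The nodes announced before $t$ are exactly those in $L_\mu$. We claim that for $k\geq m-l$, the announcement of $(\varphi,a_0,\dots,a_l)$ is in $E_k(t)$ if and only if
\[L_\mu\models\forall v_{l+1}\neg\cdots\forall v_m\neg\,\psi(a_0,\dots,a_l,v_{l+1},\dots,v_m).\]
For $l=m$ both sides are true. For $l<m$, the announcement is in $E_k(t)$ if and only if no announcement of a child is in $E_{k-1}(t)$. So the claim follows by downward induction on $l$.

In particular, the announcement of a root $(\varphi,a_0)$ is in $E_m(t)$ if and only if $L_\mu\models\varphi(a_0)$. Hence cell $i(\varphi)$ holds $0$ at time $t$ if and only if $\varphi\in Q_\mu$. For $n=2$ the ordinary rule gives the same conclusion, since the tape is refilled at every stage. The program copies the rule tape, which stays unchanged meanwhile because no time is marked. It then obtains a code for $L_\mu$ by Lemma \ref{lem:decode}.

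Finally, the configuration in which the code for $L_\mu$ is passed on differs from all earlier configurations. So it occurs before $\Sigma$, by Lemma \ref{lem:loop}. Since the stages have order type $\Sigma$, they take up exactly the times below $\Sigma$.
\end{proof}

For $\omega\leq\rho\leq\alpha$ and $k\in\{1,2\}$, let $H_k(\alpha,\rho)$ be the set of elements of $M_\alpha$ that are $\Sigma_k$-definable in $M_\alpha$ from $\alpha$ and ordinals below $\rho$. Put $H_k(\alpha)=H_k(\alpha,\omega)$. We have
\[H_k(\alpha,\rho)\prec_kM_\alpha.\]
Indeed, $H_k(\alpha,\rho)\subseteq L_\eta$. So the least solution of a satisfiable $\Pi_{k-1}$-formula with parameters in this set lies in $L_\eta$. It is therefore $\Sigma_k$-definable, as the least solution in some limit level $L_\gamma\prec_{k-1}M$.

The next theorem is all that Section \ref{sec:class} uses about the machines. For $n=2$ and closed $\alpha=\rho$, it is essentially the $\lambda$-$\zeta$-$\Sigma$-theorem of Welch \cite{Wel09}, as extended to long tapes in \cite[Section 2]{CRS}.

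\begin{thm}\label{thm:hull}
Let $\omega\leq\rho\leq\alpha$. In {\upshape(1)--(3)}, parameters below $\rho$ are allowed.
\begin{enumerate}[label={\upshape(\arabic*)}]
\item A subset of $\alpha$ is writable, a cell is reachable, or a set has a writable code, if and only if it belongs to $H_1(\alpha,\rho)$. A set $x\subseteq\xi<\alpha$ is writable as a subset of $\xi$ if and only if $x,\xi\in H_1(\alpha,\rho)$.
\item The same holds for the eventual notions and $H_2(\alpha,\rho)$.
\item A set has an accidentally writable code if and only if it belongs to $M_\alpha$.
\item The halting set of $T_\alpha$ is Turing equivalent to the $\Sigma_1$-theory of $(M_\alpha,\in,\alpha)$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{lem:loop}, all tape contents belong to $M$. By the same lemma, halting, final outputs and final head positions are $\Sigma_1$-definable in $M$ from $\alpha$ and the parameters, and eventual outputs and head positions are $\Sigma_2$-definable. Decoding is $\Sigma_1$ over $M$, since $\Sigma$ is a limit of admissibles. This proves the forward implications in (1)--(3) and one reduction in (4). Proposition \ref{prop:enum} gives the rest of (3).

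Suppose that $x\in H_k(\alpha,\rho)$ is defined by $\exists w\,\varphi(v,w)$, where $\varphi$ is $\Pi_{k-1}$. Run the program of Proposition \ref{prop:enum}. At stage $\mu$, look for the $<_L$-least pair $(v,w)$ with $L_\mu\models\varphi(v,w)$, and call $v$ the current \emph{guess}. To \emph{display} the guess means, as required, to write it, to write its $<_L$-least code, or to move the output head to it. For a subset of $\xi$, we guess the subset together with $\xi$ and display both.

If $k=1$, then the first guess is $x$, so we display it and halt. The same search for a witness to a given $\Sigma_1$-sentence halts if the sentence is true in $M$. If the sentence is false, the search does not halt before $\Sigma$ and thus never halts. This completes (1) and (4).

If $k=2$, then the least pair satisfying $\varphi$ in $M$ lies in $L_\eta$, and all smaller pairs already fail to satisfy $\varphi$ in $L_\eta$. So the guess is $x$ at all stages $\mu\geq\eta$. We touch the output tape and its head only when the guess changes, or has changed cofinally often before the current stage. This is checked with a stored copy of its least code and a flag. Then $x$ is displayed on a final segment of $\Sigma$, and hence eventually, by Lemma \ref{lem:loop}.
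\end{proof}

\begin{cor}\label{cor:hat}
The ordinals $\hat\lambda_\alpha$ and $\hat\zeta_\alpha$ are the least $\gamma>\alpha$ with $L_\gamma\prec_1M_\alpha$ and $L_\gamma\prec_2M_\alpha$, respectively. We have $H_1(\alpha,\alpha)=L_{\hat\lambda_\alpha}$ and $H_2(\alpha,\alpha)=L_{\hat\zeta_\alpha}$. Both ordinals are nondecreasing in $\alpha$.
\end{cor}

\begin{proof}
The first two claims follow from Theorem \ref{thm:hull} and Lemmas \ref{lem:definable} and \ref{lem:size} with $\mu=\Sigma_\alpha$. For the last, let $\alpha\leq\beta$. If $\beta<\eta_\alpha$, then $M_\alpha=M_\beta$ by \eqref{eq:pairs} and the first claim applies. Otherwise $\hat\lambda_\alpha,\hat\zeta_\alpha\leq\eta_\alpha\leq\beta$.
\end{proof}

\section{Reachability, writability strength and local cardinals}\label{sec:class}

\subsection{Local cardinals}

Let $\kappa_\alpha$ denote the cardinality of $\alpha$ in $M_\alpha$. We first check that the choice of the level is immaterial.

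\begin{lem}\label{lem:local}
$H_1(\alpha)$ contains $\kappa_\alpha$ and a map from $\kappa_\alpha$ onto $\alpha$. It also contains a cofinal map from $\cof^{M_\alpha}(\alpha)$ to $\alpha$. Hence all $L_\gamma$ with $\lambda_\alpha\leq\gamma\leq\Sigma_\alpha$ agree on the cardinality and the cofinality of $\alpha$.
\end{lem}

\begin{proof}
Let $\kappa$ be the least ordinal in $H_1(\alpha)$ that is mapped onto $\alpha$ by a function in $M_\alpha$. The existence of a smaller ordinal with such a function is a $\Sigma_1$-statement about $\kappa$ and $\alpha$. Since $H_1(\alpha)\prec_1M_\alpha$, it is false. So $\kappa=\kappa_\alpha$, and $H_1(\alpha)$ contains a surjection by elementarity. The proof for cofinal maps is the same. Finally, $H_1(\alpha)\subseteq L_{\lambda_\alpha}$, because each of its elements lies in a level indexed by one of its ordinals.
\end{proof}

\begin{lem}\label{lem:examples}
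Each of the following holds for arbitrarily large countable closed ordinals $\alpha$:
\begin{enumerate}[label={\upshape(\arabic*)}]
\item $\alpha$ is uncountable, but not a cardinal, in $M_\alpha$.
\item $\alpha$ is a singular cardinal in $M_\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
The ordinal $\omega_1^\omega$ satisfies (1) by \ref{L2}. The $\omega$th cardinal $\alpha$ of $L$ above $\omega_1$ satisfies (2), since the set of smaller cardinals of $L$ is definable over $L_\alpha$.

Given either of these ordinals $\alpha$ and any $\xi<\omega_1$, collapse a countable elementary substructure of $M_\alpha$ that includes $(\xi+1)\cup\{\alpha,\eta_\alpha\}$. We obtain a level $L_{\bar\Sigma}$ and images $\bar\eta>\bar\alpha>\xi$. By elementarity, $L_{\bar\eta}\prec_nL_{\bar\Sigma}$, and there is no such pair of levels strictly between $\bar\alpha$ and $\bar\Sigma$. Thus $L_{\bar\Sigma}=M_{\bar\alpha}$, and $\bar\alpha$ is as required.
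\end{proof}

\subsection{The role of parameters}

The classification rests on the following dichotomy. The use of condensation in its second part extends the argument of \cite[Section 3.4]{CRS}.

\begin{lem}\label{lem:dichotomy}
Let $\omega\leq\rho\leq\alpha$ and $k\in\{1,2\}$. Put $H=H_k(\alpha,\rho)$, $\hat H=H_k(\alpha,\alpha)$ and $s=\sup(H\cap\Ord)$. Let $X\subseteq\omega\times\rho^{<\omega}$ be the set of $\Sigma_k$-formulas, with a constant symbol for $\alpha$ and parameters below $\rho$, that have exactly one solution in $M_\alpha$.
\begin{enumerate}[label={\upshape(\arabic*)}]
\item If $\kappa_\alpha\leq\rho$, then $H=\hat H=L_s$, and $L_s$ satisfies $\Sigma_k$-collection.
\item If $\rho<\kappa_\alpha$, then $X\in L_{\kappa_\alpha}\setminus H$, the set $H$ has size at most $\rho$ in $M_\alpha$, we have $s\in\hat H$, and $\Sigma_k$-collection fails in $L_s$.
\end{enumerate}
\end{lem}

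\begin{proof}
(1) Lemma \ref{lem:local} gives $\alpha\subseteq H$. So $H=\hat H$, and this equals $L_s$ by Corollary \ref{cor:hat}. Suppose that $L_s\models\forall x\in a\,\exists y\,\varphi$, where $\varphi$ is $\Pi_{k-1}$. Then $M$ satisfies the $\Sigma_k$-statement that this holds in some $L_\gamma\prec_{k-1}V$. Since $L_s\prec_kM$, there is such a $\gamma<s$, and $L_\gamma$ collects the witnesses.

(2) Both $X$ and the map from $X$ onto $H$ that sends each formula to its solution are definable over $L_\eta$. So they belong to $M$, and $H$ has size at most $\rho$ there. Inside $M$, form the Skolem hull of $L_{\rho+\omega}\cup\{X\}$ in $L_{\eta+\omega}$. Its collapse is a level of $L$ that contains $X$ and has size at most $\rho$ in $M$. Hence $X\in L_{\kappa_\alpha}\subseteq L_\alpha$.

Consider the following $\Sigma_k$-statement about $X$ and $\alpha$:
\begin{center}
there is $\gamma>\alpha$ such that $L_\gamma\prec_{k-1}V$ and every formula in $X$ has a solution in $L_\gamma$.
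\end{center}
It holds in $M$, as witnessed by $\eta$. By upward persistence, every witness $\gamma$ satisfies $H\subseteq L_\gamma$. Since $X\in\hat H\prec_kM$, there is a witness in $\hat H$. As $\hat H$ is transitive, $s\in\hat H$. There is no witness in $H$, so $X\notin H$.

By elementarity, each $x\in H$ lies in some $L_\gamma\prec_{k-1}M$ with $\gamma\in H$. Thus $H\subseteq L_s\prec_{k-1}M$. So each formula in $X$ has the same unique solution in $L_s$ as in $M$. These solutions include cofinally many ordinals of $L_s$, while $X\in L_s$. Hence $\Sigma_k$-collection fails in $L_s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:param}]
By Lemma \ref{lem:local}, we can assume that $L_\gamma=M_\alpha$. By Theorem \ref{thm:hull}, the cells in question form the set $H_k(\alpha,\rho)\cap\alpha$, where $k=1$ for reachability and $k=2$ for eventual reachability. So (1) follows from Lemma \ref{lem:dichotomy}.

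If $\cof^M(\alpha)\leq\rho$, then this set includes the range of the cofinal map from Lemma \ref{lem:local}. If $\rho<\cof^M(\alpha)$, then $\rho<\kappa_\alpha$. So the set has size at most $\rho$ in $M$ and is bounded in $\alpha$. This proves (2). The final claim follows from Lemmas \ref{lem:local} and \ref{lem:examples}.
\end{proof}

\subsection{Reachable cells and writability strength}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:local}, both versions of \ref{m:unc} say that $\kappa_\alpha>\omega$. We apply Theorem \ref{thm:hull} and Lemma \ref{lem:dichotomy} with $\rho=\omega$.

Let $h$ be the halting set of $T_\alpha$. We first show that $h\notin H_1(\alpha)$, for every $\alpha$. Otherwise $H_1(\alpha)$ contains the $\Sigma_1$-theory of $(M,\in,\alpha)$, by Theorem \ref{thm:hull}(4). This theory holds in $L_\eta$, so by elementarity it holds in $L_\gamma$ for some $\gamma\in H_1(\alpha)$. But then $H_1(\alpha)\subseteq L_\gamma$, which is impossible.

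Suppose that $\kappa_\alpha=\omega$. Then $H_1(\alpha)=L_{\hat\lambda_\alpha}$ and $H_2(\alpha)=L_{\hat\zeta_\alpha}$, and these levels satisfy $\Sigma_1$- and $\Sigma_2$-collection, respectively. So \ref{m:reach}, \ref{m:gap}, \ref{m:lambda}, \ref{m:zeta}, \ref{m:adm} and \ref{m:adm2} fail. For infinite $\nu<\alpha$, Corollary \ref{cor:hat} gives
\[H_1(\nu)\subseteq L_{\hat\lambda_\nu}\subseteq L_{\hat\lambda_\alpha}=H_1(\alpha).\]
So \ref{m:strength} and \ref{m:halt} fail as well.

Suppose that $\kappa_\alpha>\omega$. Lemma \ref{lem:dichotomy}(2) gives \ref{m:lambda}, \ref{m:zeta}, \ref{m:adm} and \ref{m:adm2}. Both hulls are countable in $M$, so they omit some ordinal below $\alpha$, while they contain $0$ and $\alpha$. This gives both versions of \ref{m:reach} and \ref{m:gap}.

The set $X$ of Lemma \ref{lem:dichotomy} for $k=1$ computes the $\Sigma_1$-theory of $(M,\in,\alpha)$ and hence $h$. So $h\in L_{\kappa_\alpha}$. Let $\xi$ be the position of $h$ in $<_L$ and put $\nu=\omega^{\omega^\xi}$. Since $\kappa_\alpha$ is an uncountable cardinal in $M$, we have $\xi\leq\nu<\kappa_\alpha\leq\alpha$. In $M_\nu$, the ordinal $\xi$ is $\Sigma_1$-definable from $\nu$, and $h$ is $\Sigma_1$-definable from $\xi$. Thus $h\in H_1(\nu)\setminus H_1(\alpha)$. This gives \ref{m:halt}, and \ref{m:strength} with $\mu=\omega$.
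\end{proof}

We can now compare the first unreachable cells for different limit rules. Write $\delta_n$ for the ordinal $\delta$ of the model $T^n$. It is countable by Lemma \ref{lem:examples}. The first two claims below extend results of \cite{CRS} to all $n$.

\begin{cor}\label{cor:delta}
We have $\delta=\omega_1^{M_\delta}$, and $\Sigma_\alpha<\delta$ for all infinite $\alpha<\delta$. Moreover, $\delta_2<\delta_3<\cdots$.
\end{cor}

\begin{proof}
Let $\kappa=\omega_1^{M_\delta}\leq\delta$. Since $M_\kappa\subseteq M_\delta$, the ordinal $\kappa$ is uncountable in $M_\kappa$. So $\kappa=\delta$.

For $\alpha<\delta$, all sets are countable in $M_\alpha$ by Lemma \ref{lem:size}. So $M_\alpha\neq M_\delta$ and hence $M_\alpha\in M_\delta$. By Lemma \ref{lem:definable}, $M_\alpha=D^{\Sigma_\alpha}_n(\eta_\alpha)$. Thus $M_\alpha$ is countable in $M_\delta$, and $\Sigma_\alpha<\delta$.

Finally, let $\beta=\delta_{n+1}$. Let $L_{\eta'}\prec_{n+1}M'$ be the pair of Definition \ref{def:pair} for $\beta$ and $n+1$, while $M_\beta$ still refers to $n$. Reflecting the $\Sigma_{n+1}$-statement ``$L_\gamma\prec_nV$ for some $\gamma>\beta$'' to $L_{\eta'}$ shows that $\Sigma_\beta\leq\eta'$. So $M_\beta\in M'$, and $\beta$ is uncountable in $M_\beta$. Now carry out the collapsing argument of Lemma \ref{lem:examples} inside $M'$. It yields some $\bar\beta<\omega_1^{M'}=\beta$ that is uncountable in $M_{\bar\beta}$. Hence $\delta_n\leq\bar\beta<\delta_{n+1}$.
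\end{proof}

\subsection{Monotonicity}

A tape length can encode a parameter that a greater length does not encode. This is why monotonicity fails.

\begin{proof}[Proof of Theorem \ref{thm:mono}]
(1) Let $e$ be the increasing enumeration of the infinite ordinals or of the closed ordinals, so that $e(\xi)=\omega+\xi$ or $e(\xi)=\omega^{\omega^\xi}$. Let $\kappa>\omega$ be a cardinal in $M_\kappa$. For instance, $\kappa$ can be $\delta$ or any uncountable cardinal. Then $e(\kappa)=\kappa$, and $e(\kappa\cdot2)$ equals $\kappa\cdot2$ or $\kappa^\kappa$, respectively.

For $\xi\leq\kappa$, put $\alpha_\xi=e(\kappa+\xi)$. Since $\eta_\kappa$ is admissible, $\alpha_\xi<\eta_\kappa$. So $M_{\alpha_\xi}=M_\kappa$ by \eqref{eq:pairs}. In this model $\alpha_\xi$ has cardinality $\kappa$, so $\kappa\in H_1(\alpha_\xi)$ by Lemma \ref{lem:local}. Thus $\alpha_\xi$ and the pair $(\kappa,\xi)$ are $\Sigma_1$-definable from each other. Hence $H_k(\alpha_\xi)$ is the set of elements that are $\Sigma_k$-definable in $M_\kappa$ from $\kappa$ and $\xi$. Since finitely many ordinals below $\kappa$ are coded by a single one, we obtain
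\[\bigcup_{\xi<\kappa}H_k(\alpha_\xi)=H_k(\kappa,\kappa),\qquad H_k(\alpha_\kappa)=H_k(\kappa).\]
Theorem \ref{thm:main} now gives
\[\sup_{\xi<\kappa}\lambda_{\alpha_\xi}=\hat\lambda_\kappa>\lambda_\kappa=\lambda_{\alpha_\kappa},\qquad \sup_{\xi<\kappa}\zeta_{\alpha_\xi}=\hat\zeta_\kappa>\zeta_\kappa=\zeta_{\alpha_\kappa}.\]
This proves all claimed failures of monotonicity.

It remains to see that there is no failure below $e(\delta\cdot 2)$. Below $\delta$, the two functions agree with $\hat\lambda_\alpha$ and $\hat\zeta_\alpha$. So they are nondecreasing there, with values below $\delta$, by Corollaries \ref{cor:hat} and \ref{cor:delta}. From $\delta$ on, their values exceed $\delta$. Now take $\kappa=\delta$ and $\xi'\leq\xi<\delta$. Since $\xi$ is countable in $M_\delta$ and belongs to $H_1(\alpha_\xi)$, we have $\xi'\in H_1(\alpha_\xi)$. Therefore $H_k(\alpha_{\xi'})\subseteq H_k(\alpha_\xi)$ for $k=1,2$, as required.

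(2) If $\alpha$ has cofinality $\omega$ in $L_{\lambda_\alpha}$, then $\theta_\alpha=\alpha$ by Theorem \ref{thm:param}. So $\theta_\beta\leq\theta_\alpha$ for all $\beta<\alpha$. Otherwise $\omega\leq\theta_\alpha<\alpha$, by the same theorem. The ordinal $\beta=(\theta_\alpha)^\omega\leq\alpha$ is closed and has cofinality $\omega$ in $M_\beta$. Hence $\beta<\alpha$ and $\theta_\beta=\beta>\theta_\alpha$.
\end{proof}

\section{Open questions}

Theorem \ref{thm:mono} describes all closed ordinals at which $\theta_\alpha$ drops. For $\lambda_\alpha$ and $\zeta_\alpha$, it gives the first such ordinal and a proper class of others.

\begin{qu}
For which $\alpha$ is there some $\beta<\alpha$ with $\lambda_\beta>\lambda_\alpha$? Does $\zeta_\alpha$ drop at the same ordinals?
\end{qu}

We have worked with one particular $\Sigma_n$-limit rule. A positive answer to the next question would transfer all results of Section \ref{sec:class} to the original hypermachines.

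\begin{qu}
Does Theorem \ref{thm:hull} hold when the rule of \cite{FW11} is transcribed literally to tapes of length $\alpha$?
\end{qu}

\end{document}
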